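\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{framed}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\AND}{\wedge}
\newcommand{\OR}{\vee}

\begin{document}

\title{A Simple Construction of Optimal Short-Circuit Resilient Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short-circuited gate outputs one of its inputs, chosen by an adversary. Braverman, Efremenko, Gelles and Yitayew [CCC 2019] proved that every boolean formula can be efficiently converted into a formula of polynomial size that withstands short circuits in a fraction $1/5-\eps$ of the gates on each path. We give a short and elementary proof of their theorem. It keeps their asymptotic bounds on depth and size, and lowers the fan-in from $O(1/\eps^2)$ to $\lceil 2/\eps\rceil$. We also shorten their proof that the constant $1/5$ is optimal.

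\medskip

The construction rests on a new coding scheme with two phases. The first draws partial strategies from a constant number of piles and uses them to place tokens on the formula. The second walks once from the root to a leaf, holding a vote at each gate. The analysis consists of three short counting arguments.
\end{abstract}

\section{Introduction}

Can a circuit of AND and OR gates be made to work when an adversary tampers with some of its gates? Kleitman, Leighton and Ma~\cite{KLM97} studied this question for \emph{short-circuit} faults, where a faulty gate copies an input of the adversary's choice. They showed how to protect a circuit against any given total number of faults.

For formulas, one can tolerate a constant fraction of faults on every input-to-output path simultaneously. Kalai, Lewko and Rao~\cite{KLR12} achieved the fraction $\frac16-\eps$ with a polynomial increase in size. Braverman, Efremenko, Gelles and Yitayew~\cite{BEGY19} raised it to $\frac15-\eps$, through a considerably more intricate construction. This paper gives a simple proof of their main theorem~\cite[Theorem~1.1]{BEGY19}, in the following form.

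\begin{theorem}[Main]\label{thm:main}
Let $0<\eps<\frac15$. Every formula $F$ can be converted into a formula $F'$ of fan-in $\lceil 2/\eps\rceil$, with all leaves at the same depth $N=O(\eps^{-1}\log|F|)$, such that $F'$ computes the function of $F$ whenever each path contains at most $(\frac15-\eps)N$ faulty AND gates and at most $(\frac15-\eps)N$ faulty OR gates. The size of $F'$ and the time needed to construct it are $|F|^{O(\eps^{-1}\log(1/\eps))}$.
\end{theorem}

In particular, $F'$ tolerates a fraction $\frac15-\eps$ of faulty gates on each path. If $F$ has fan-in two and depth $d$, then $N=O(d/\eps)$. These bounds on depth and size are those of~\cite{BEGY19}, where the fan-in is of order $\eps^{-2}$.

Braverman et al.\ also showed that the fraction $\frac15$ itself is out of reach for the parity of $n$ bits, which has ordinary formulas of size $O(n^2)$. We include a short proof of this as well.

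\begin{theorem}[Converse]\label{thm:converse}
Let $n\ge2$ and $e\ge1$ be integers. Suppose that a formula $G$ of depth at most $5e$ and fan-in at most $k$ computes the parity of $n$ bits whenever each path contains at most $e$ faulty gates. Then $|G|\ge 2^{n-1}$ and $k^{2e}\ge 2^{n-1}$.
\end{theorem}

Thus depth $r=5e$ requires $r\ge\frac52\cdot\frac{n-1}{\log k}$. The corresponding bound in~\cite{BEGY19} is $r\ge\frac56\cdot\frac{n}{\log 2k}$.

\subsection{Technique overview}

\paragraph{The earlier proof.}
Following~\cite{KW90,KLR12}, view a formula as a protocol in which Alice moves at the AND gates and Bob at the OR gates. A short circuit is then a corrupted move that both parties see. As in~\cite{BEGY19}, the task is to simulate this protocol in $N$ moves when each party may suffer almost $N/5$ corruptions.

The scheme of~\cite{BEGY19} links each message to the sender's last uncorrupted one, adjusts the order of speaking to the lengths of the resulting chains, and decodes from the longest chains. A case analysis shows that these chains begin with a full simulation. The links need a large alphabet, so a second scheme encodes them by a recursive variable-length code and is analyzed by reduction to the first. Finally, the protocol tree is pruned to its reachable part, which takes a separate algorithm. Our proof needs none of these steps.

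\paragraph{Achievability: tokens and votes.}
Let $N=5m+2$. The first phase has $2m+1$ rounds, each with one move per party. In a round, the parties select partial strategies, and a token is placed on the node of $F$ to which these strategies lead. Each party's candidate strategies are written on cards, which are dealt cyclically onto $k$ piles. Alice just names the pile that holds her true card, and its top card is drawn. Only one new card in $k$ lands on that pile. So, apart from $N/k$ rounds in total, every uncorrupted move draws the true card. This is why an alphabet of size $k=O(1/\eps)$ suffices.

The second phase walks down $F$. The parties start with credits $\alpha=\beta=m$. At each gate, the owner pays for the tokens that the walk leaves behind, and for any votes that he or she cast for the other child. The owner votes for as long as both children are affordable. Because the remaining tokens always outnumber $\alpha+\beta$, the number of votes at a gate is at most the decrease in $\max(\alpha,\beta)$. The whole phase therefore takes at most $m$ moves. The constant $5$ comes from the sum $2(2m+1)+m$.

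The scheme protects Alice against \emph{arbitrary} behavior of Bob, and vice versa. For this reason we can read its tree as a formula without testing which nodes are reachable.

\paragraph{Converse: impossibility bound.}
We use the attack of~\cite{BEGY19}, which produces one path that is plausible for several conflicting inputs. There, the inputs are found by an argument about inner products. We observe that flipping a single bit is enough.

\subsection{Other related work}

Several of our ingredients have precedents. Simulating a protocol through growing sets of tree edges is an idea of Braverman and Rao~\cite{BR14}. Producing candidate outcomes and then deciding among them is the list-decoding approach of Ghaffari and Haeupler~\cite{GH14} and of Braverman and Efremenko~\cite{BE17}; the latter also give each party its own noise budget. Discarding a candidate once too many answers contradict it goes back to Berlekamp~\cite{Ber64}. In our second phase only the party with more credit is asked to vote, which echoes the rule of~\cite{BEGY19} that the less corrupted party speaks more. The passage from protocols to resilient formulas, including the fact that only one type of gate matters on a given input, is due to~\cite{KLR12}. To our knowledge, the cyclic piles and the walk governed by $\max(\alpha,\beta)$ are new.

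Other work has pursued general circuits. Haeupler and Resch~\cite{HR18} related that problem to interactive coding with small memory. Efremenko et al.~\cite{EHK22} obtained resilience $1/51$, with quasi-polynomial size for circuits and near-linear size for formulas. Kalai and Saxena~\cite{KS25} obtained constant resilience and polynomial size for circuits of polylogarithmic depth. We know of no earlier proof, other than that of~\cite{BEGY19}, that reaches $\frac15-\eps$.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:converse} proves Theorem~\ref{thm:converse} and is not used afterwards. Section~\ref{sec:scheme} presents and analyzes the coding scheme, and Section~\ref{sec:formulas} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Formulas}
A formula is a rooted tree whose inner nodes, the \emph{gates}, are labeled $\AND$ or $\OR$, and whose leaves are labeled by literals $z_i$ or $\neg z_i$. Its size $|F|$ is its number of nodes. A \emph{path} runs from the root to a leaf unless we say otherwise, and the depth is the largest number of gates on a path. Logarithms are to base~$2$. The only outside result we need is the standard balancing theorem, which~\cite{BEGY19} use as well.

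\begin{theorem}[Spira~\cite{Spi71}]\label{thm:spira}
Every formula $F$ has an equivalent formula of depth $O(\log|F|)$ in which all gates have fan-in two. It can be constructed in time polynomial in $|F|$.
\end{theorem}

\paragraph{Short-Circuit Noise}
A \emph{noise pattern} declares some gates faulty and selects one child of each faulty gate. A faulty gate takes the value of its selected child, and the other gates work as usual. Our statements quantify over all inputs and all permitted patterns, so the pattern may depend on the input.

\paragraph{Strategies}
Alice \emph{owns} the $\AND$-gates of a formula and Bob owns the $\OR$-gates. A \emph{strategy} $\sigma$ for a party chooses a child $\sigma(g)$ of every gate $g$ that the party owns. A \emph{partial strategy} does so for some of these gates. A path \emph{departs} from $\sigma$ at such a gate $g$ if it continues to a child other than $\sigma(g)$. A node is \emph{$\sigma$-reachable} if the path from the root to it never departs from $\sigma$.

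\paragraph{Protocols with Feedback}
A protocol is a finite rooted tree with outputs at its leaves. Every inner node belongs to Alice or to Bob, and its children are that party's legal \emph{moves}. A \emph{run} is any root-to-leaf path. A \emph{rule} for a party prescribes a move at each of that party's nodes. The party's \emph{errors} in a run are those of its moves that differ from the rule.

This models a noisy channel with noiseless feedback: the moves are the received symbols, which both parties know, and the errors are the corruptions. We describe our protocol through a deterministic \emph{referee} who sees the moves but not the inputs.

\section{Resilience $1/5$ Requires Exponential Size}\label{sec:converse}

We first extract strategies from a resilient formula. Transformations of this kind appear in~\cite{BEGY19,HR18}.

\begin{lemma}\label{lem:strategies}
Suppose that $G$ computes $f$ whenever each path contains at most $e$ faulty gates. For every $x\in f^{-1}(0)$, Alice has a strategy $\sigma_x$ such that every path departing from it at most $e$ times ends in a literal that is $0$ on $x$. Likewise, for every $y\in f^{-1}(1)$, Bob has a strategy $\tau_y$ such that every path departing from it at most $e$ times ends in a literal that is $1$ on $y$.
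\end{lemma}

\begin{proof}
Let $h(v)$ be the least $j$ such that some pattern with at most $j$ faults per path makes the subformula at $v$ output $1$ on $x$. Put $h(v)=\infty$ if there is no such pattern. At the root, $h>e$.

If $v$ is an $\OR$-gate, then $h(v)\le h(u)$ for every child $u$. If $v$ is an $\AND$-gate, then $h(v)\le h(u)+1$ for every child $u$, since we may short-circuit $v$ to $u$. In this case also $h(v)\le\max_u h(u)$, since we may attack the disjoint subformulas of all the children at once. Let $\sigma_x(v)$ be a child attaining the maximum.

Along a path, $h$ can now decrease only at a departure from $\sigma_x$, and then by at most one. After at most $e$ departures the leaf has $h>0$, so its literal is $0$ on $x$. The argument for Bob is dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
For $x$ of even parity and $y$ of odd parity, follow $\sigma_x$ and $\tau_y$ from the root for $2e$ steps, stopping earlier if a leaf is reached. There are at most $\min(|G|,k^{2e})$ possible endpoints. Suppose for contradiction that there are fewer than $2^{n-1}$.

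The pairs $(x,y)$ with a given endpoint $u$ form a product set $X_u\times Y_u$. There are $2^{n-1}\cdot2^{n-1}$ pairs, so some $u$ receives more than $2^{n-1}$ of them, and then $|X_u|,|Y_u|\ge2$. One party owns at most $e$ of the gates above $u$. The two cases are symmetric, so assume it is Alice.

Take $x\in X_u$, distinct $y,y'\in Y_u$, and a coordinate $i$ with $y_i\ne y'_i$. After exchanging $y$ and $y'$ if necessary, $y_i=x_i$. Let $x'$ be $y$ with bit $i$ flipped; it has even parity. Extend the path from $u$ to a leaf as follows. At $\AND$-gates, follow $\sigma_{x'}$. At $\OR$-gates, follow $\tau_y$ the first $e$ times, $\tau_{y'}$ the next $e$ times, and $\tau_y$ from then on.

The whole path departs at most $e$ times from each of $\sigma_{x'}$ and $\tau_y$. By Lemma~\ref{lem:strategies}, its literal is $0$ on $x'$ and $1$ on $y$. Hence it is $z_i$ or $\neg z_i$, and so it is $1$ on $x$ and $0$ on $y'$. By the lemma again, the path departs more than $e$ times from each of $\sigma_x$ and $\tau_{y'}$. None of these departures is above $u$. So the extension contains more than $e$ $\AND$-gates and, by its construction, more than $2e$ $\OR$-gates. In particular $u$ is not a leaf, so it has depth $2e$. The path then has more than $5e$ gates, a contradiction.
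\end{proof}

\section{A Coding Scheme with a Small Alphabet}\label{sec:scheme}

Throughout this section, $F$ is a formula of depth $d\ge1$ whose gates have fan-in two. Fix integers $k\ge2$ and $m\ge1$, and put
\begin{equation}\label{eq:params}
N=5m+2,\qquad e=m-d-\frac Nk .
\end{equation}
We construct a protocol with at most $k$ options per move and at most $N$ moves that tolerates $e$ errors per party.

\subsection{The coding scheme}

The referee keeps $k$ piles of \emph{cards} for each party. A card bears a partial strategy of that party in $F$. Cards are always dealt in cyclic order: the $j$th card ever dealt to a party goes on top of that party's pile number $j \bmod k$.

\begin{framed}
\noindent\textbf{Phase I: placing tokens.}
Deal each party one card, bearing the empty partial strategy. Then play $2m+1$ rounds of the following form.
\begin{enumerate}[itemsep=1pt,topsep=3pt]
\item Alice names one of her nonempty piles, and then Bob names one of his. Remove the top card of each named pile.
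\item Starting at the root of $F$, follow the choices on these two cards until reaching a leaf, or a gate at which they make no choice. Put a token on this node, $v$.
\item If $v$ is a gate, deal its owner two new cards: the two extensions of the owner's removed card by a choice at $v$. Deal each party that does not own $v$ a new copy of its removed card.
\end{enumerate}

\medskip
\noindent\textbf{Phase II: walking down.}
Let $w(u)$ be the number of tokens in the subtree rooted at $u$, including those on $u$. Start at the root of $F$ with \emph{credits} $\alpha=\beta=m$. At an $\AND$-gate $v$ with children $v_0,v_1$, do the following.
\begin{enumerate}[start=4,itemsep=1pt,topsep=3pt]
\item\label{step:init} Give each child $v_i$ a counter $c_i=\alpha-\bigl(w(v)-w(v_i)\bigr)$.
\item\label{step:vote} While both counters are nonnegative, Alice votes for a child, and the counter of the \emph{other} child decreases by one.
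\item\label{step:move} If both counters are negative, halt and output the constant $1$. Otherwise exactly one counter $c_i$ is nonnegative; set $\alpha\gets c_i$ and go to $v_i$.
\end{enumerate}
At an $\OR$-gate do the same with Bob, $\beta$ and the constant $0$. At a leaf, halt and output that leaf.
\end{framed}

The only moves are the naming of piles and the votes. A party's number of cards never decreases from one round to the next, so there is always a legal move.

We now give Alice's rule, which depends on a strategy $\sigma$ for her in $F$. Call a card of hers \emph{true} if all its choices agree with $\sigma$. The initial card is true. A removed true card is replaced by cards of which exactly one is true, and a removed false card is replaced by false cards. Hence at the start of every round Alice has exactly one true card, and the partial strategy on it only grows with time. This holds whatever moves are made.

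\begin{quote}
\textbf{Alice's rule.} In Phase~I, name the pile that contains the true card. In Phase~II, at the gate $v$, vote for $\sigma(v)$.
\end{quote}

Bob's rule for a strategy $\tau$ is defined in the same way.

\subsection{Basic properties}

The bound on the length does not depend on the number of errors.

\begin{lemma}\label{lem:length}
Every run has at most $N$ moves.
\end{lemma}

\begin{proof}
Phase~I has $4m+2$ moves, so we must show that there are at most $m$ votes. Whenever the walk arrives at a node $v$,
\begin{equation}\label{eq:invariant}
\alpha\ge0,\qquad \beta\ge0,\qquad w(v)\ge\alpha+\beta+1 .
\end{equation}
Indeed, this holds at the root, and a step from $v$ to $v_i$ lowers one credit by at least $w(v)-w(v_i)$ while keeping it nonnegative.

Suppose that $q>0$ votes are cast at $v$, say by Alice. Since $w(v_0)+w(v_1)\le w(v)$, the counters start with
\[
c_0+c_1\;\le\;2\alpha-w(v)\;\le\;\alpha-\beta-1,
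\]
by~\eqref{eq:invariant}. Each vote lowers this sum by one. When the voting stops, one counter is $-1$ and the other is Alice's new credit $\alpha'\ge0$. Therefore
\[
q\;\le\;\alpha-(\alpha'+\beta)\;\le\;\max(\alpha,\beta)-\max(\alpha',\beta).
\]
The same holds for Bob. So the number of votes at each gate is at most the decrease in $\max(\alpha,\beta)$ there. This quantity starts at $m$, never increases, and stays nonnegative.
\end{proof}

Call a round of Phase~I a \emph{hit} if Alice's true card is removed in it, and a \emph{miss} otherwise.

\begin{lemma}\label{lem:misses}
If Alice has $e_1$ errors in Phase~I, then there are at most $e_1+N/k$ misses.
\end{lemma}

\begin{proof}
A miss in which Alice follows her rule removes a card lying above the true card in the same pile. It suffices to show that at most $N/k$ cards are ever dealt into such a position.

List Alice's cards in the order in which they are dealt, and start a new segment of the list at each true card. A card that lands above a true card belongs to that card's segment, because the next true card is dealt only after this one is removed. If a segment consists of a true card and $j$ further cards, then $\lfloor j/k\rfloor$ of the latter go to the same pile as the true card. Alice is dealt at most two cards per round, so the numbers $j$ sum to at most $2(2m+1)\le N$.
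\end{proof}

\subsection{Correctness: resilience against an arbitrary opponent}

\begin{theorem}\label{thm:scheme}
Let $\sigma$ be a strategy for Alice. In every run in which she has at most $e$ errors, the output is a $\sigma$-reachable leaf or the constant $0$. Likewise, if Bob has at most $e$ errors with respect to his rule for $\tau$, the output is a $\tau$-reachable leaf or the constant $1$.
\end{theorem}

\begin{proof}
We prove the statement for Alice; the proof for Bob is the same. The root is $\sigma$-reachable, and so are both children of a $\sigma$-reachable $\OR$-gate. It therefore suffices to show that at a $\sigma$-reachable $\AND$-gate $v$, the counter of $\sigma(v)$ never becomes negative. Step~\ref{step:move} then takes the walk to $\sigma(v)$.

This counter equals $m$ minus the deductions made at the $\AND$-gates $g$ on the path from the root to $v$, including $v$. At each such $g$, one unit is deducted
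\begin{enumerate}[label=(\alph*),itemsep=1pt,topsep=3pt]
\item for every token in the subtree of $g$ but outside the subtree of $\sigma(g)$ (Step~\ref{step:init}), and
\item for every vote for the child other than $\sigma(g)$ (Step~\ref{step:vote}).
\end{enumerate}
Let Alice have $e_1$ errors in Phase~I and $e_2$ in Phase~II. The votes in~(b) are errors, so they cost at most $e_2$. The sets of tokens in~(a) are disjoint for different $g$. So the tokens placed in misses cost at most $e_1+N/k$, by Lemma~\ref{lem:misses}.

A token placed in a hit lies on a $\sigma$-reachable node. If it is deducted at $g$, it must therefore lie on $g$ itself. After such a hit the true card always makes a choice at $g$, so no later hit puts a token on $g$. Thus hits cost at most one unit per gate, and at most $d$ in all.

The total deduction is at most $e_1+e_2+N/k+d\le m$, by~\eqref{eq:params}.
\end{proof}

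\section{Application to Formulas with Short-Circuit Noise}\label{sec:formulas}

\subsection{From protocols to formulas}

Let $G$ be the tree of the protocol of Section~\ref{sec:scheme}, read as a formula. Alice's nodes become $\AND$-gates and Bob's nodes become $\OR$-gates. Each leaf is labeled by the output of its run, which is either the literal at a leaf of $F$ or, for the moment, a constant. The fan-in of $G$ is at most $k$, and its depth is at most $N$ by Lemma~\ref{lem:length}. The next argument is a one-sided form of the transformation in~\cite{KW90,KLR12}.

\begin{proposition}\label{prop:formula}
On every input $z$, the formula $G$ outputs $F(z)$ under every noise pattern with at most $e$ faulty $\AND$-gates and at most $e$ faulty $\OR$-gates on each path.
\end{proposition}

\begin{proof}
Assume $F(z)=0$; the other case is dual. At every $\AND$-gate of $F$ with value $0$, let $\sigma$ choose a child with value $0$. Define $\sigma$ arbitrarily at the other $\AND$-gates. Then all $\sigma$-reachable nodes of $F$ have value $0$.

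Suppose that the noisy $G$ outputs $1$. Descend from its root through nodes of noisy value $1$, as follows. At a non-faulty $\AND$-gate all children have value $1$, and we take the one prescribed by Alice's rule for $\sigma$. At any other gate some child has value $1$, and we take such a child. This gives a run whose output has value $1$ on $z$. Alice's errors in this run occur only at faulty $\AND$-gates, so there are at most $e$ of them. By Theorem~\ref{thm:scheme} the output has value $0$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is nothing to prove if $F$ is a single literal. Otherwise, by Theorem~\ref{thm:spira}, we may replace $F$ by a formula with fan-in two and depth $d\ge1$, where $d$ is logarithmic in the original size. As in~\cite{KLR12}, we treat its leaves as distinct variables and substitute the literals back at the end. In particular, $F$ does not compute a constant function.

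Take $k=\lceil2/\eps\rceil$ and $m=\lceil d/\eps\rceil$, so that $N=O(d/\eps)$. Then $N/k\le\eps N/2$ and $d+\frac25\le\frac52d\le\eps N/2$. Hence
\[
e=\frac N5-\Bigl(d+\frac25\Bigr)-\frac Nk\;\ge\;\Bigl(\frac15-\eps\Bigr)N .
\]
By Proposition~\ref{prop:formula}, $G$ has the required resilience. Two routine steps bring it into the stated form.

\emph{Removing constants.} Suppose that a gate has a constant leaf as a child. If this is its only child, or if the constant determines the gate ($0$ for $\AND$, $1$ for $\OR$), replace the gate's subformula by the constant. Otherwise delete the leaf. A permitted noise pattern of the new formula is also a permitted pattern of the old one, with the removed gates non-faulty, and it gives the same output. So resilience is preserved. Since $F$ is not constant, repeating this step removes all constants.

\emph{Padding.} Insert gates of fan-in one above the leaves until every leaf has depth $N$. Faults in these gates have no effect. Then duplicate child subformulas until every gate has fan-in $k$. A duplication does not help the adversary: the gate's output is unchanged if we merge the two copies again and keep the noise of a suitable one. For a faulty gate keep the selected copy, if either is selected. For a non-faulty gate keep the copy of smaller value at an $\AND$-gate, and of larger value at an $\OR$-gate. Call the resulting formula $F'$.

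Both $G$ and $F'$ have at most $k^{N+1}=2^{O(d\,\eps^{-1}\log(1/\eps))}$ nodes. To construct $G$, run the referee on every legal sequence of moves. Each run takes time polynomial in $k$, $N$ and $|F|$, and the two final steps take time polynomial in $k^{N+1}$. Since $d$ is logarithmic in the original size, the bounds on size and time follow.
\end{proof}

\begin{remark}
Section~\ref{sec:scheme} uses only the tree of $F$ and the ownership of its nodes, so it applies to any binary communication protocol of length $d$. The parties' inputs define strategies $\sigma$ and $\tau$. If each party has at most $e$ errors, Theorem~\ref{thm:scheme} forces the output to be the unique leaf that is both $\sigma$-reachable and $\tau$-reachable, which is the noiseless transcript. After padding all runs to length $N$, this recovers the interactive coding theorem of~\cite{BEGY19}: with noiseless feedback, $N=O(d/\eps)$ transmissions suffice to tolerate $(\frac15-\eps)N$ corruptions in each direction. The alphabet now has size $\lceil2/\eps\rceil$.
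\end{remark}

\end{document}
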